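# A short proof of Hajir's theorem on generalized Laguerre polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hajir proved that, for fixed $r\ge 0$ and all large $n$, the polynomial $\sum_{j=0}^n\binom{n-j+r}{r}x^j/j!$ is irreducible over $\mathbb Q$ and its Galois group contains $A_n$. We give a short proof based on one observation: if the polynomial has a factor of degree $k$, then every prime dividing $\binom nk$ divides $\binom{n+r}{r}$. Irreducibility follows by comparing sizes, with no input on the distribution of primes. For the Galois group, Bertrand's postulate suffices. The proof is effective, and for $r>60$ it improves the best previous bound on $n$.

## 1. Introduction

For integers $n,r\ge0$ put

$$
L(x)=L_n^{\langle r\rangle}(x)=\sum_{j=0}^n a_j\frac{x^j}{j!},\qquad a_j=\binom{n-j+r}{r}.
$$

Up to sign, this is the generalized Laguerre polynomial with parameter $-1-n-r$. Write

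$$
A=a_0=\binom{n+r}{r}=\prod_{i=1}^r\Bigl(1+\frac ni\Bigr),\qquad M=\operatorname{lcm}(1,\dots,r),
$$

with $M=1$ if $r=0$. We prove the main theorem of Hajir [H1, Theorem 1.3] in the following effective form.

**Theorem.** *If $n\ge 8$ and $n>rM\,(\log_2(n+1))^2$, then $L$ is irreducible over $\mathbb Q$ and its Galois group contains the alternating group $A_n$. In particular, for each fixed $r\ge0$ this holds for all but finitely many $n$.*

For $r\ge1$ the hypotheses hold whenever $n\ge25r^3M$; see Section 6.

### Previous proofs

The case $r=0$ is due to Schur, and Coleman [C] reproved it with Newton polygons. Hajir treated $r=1$, and Sell [S] treated $r=2$. For general $r$ there are two routes in the literature.

Hajir [H1] uses Coleman's polygons at the primes dividing $n$ to show that every nonconstant factor has degree at least $n/r!$. He excludes the remaining degrees by a second Newton polygon criterion, due to Filaseta (see [F]), applied at a prime between $n-n/r!$ and $n$. That prime is supplied by an explicit form of the prime number theorem. The Galois group is found with the Newton index criterion of [H2] and a prime between $(n+r)/2$ and $n-2$. His explicit threshold is

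$$
B(r)=e^{r!+1/2}(1-1/r!)^{-r!}\qquad(r\ge2).
$$

He also shows, using the Baker–Harman–Pintz theorem, that it can be replaced by the maximum of $(r!)^{2.11}$ and an uncomputed constant.

The second route starts from the theorem of Nair and Shorey [NS1] that a factor of degree $2\le k\le n/2$ forces $r>1.63k$, later sharpened by Shorey and Sinha [SS]. Results of this kind rest on lower bounds for the greatest prime factor of a product of consecutive integers. Building on [H1] and [NS1], Jindal, Laishram and Sarma [JLS, Theorem 1.2] obtained the best threshold I know of,

$$
n>\exp\bigl(r(1+1.2762/\log r)\bigr).\tag{1}
$$

With computer assistance, the conclusion is known for every $n$ when $r\le60$ [H1, NS1, JLS], and irreducibility is known for every $n$ when $r\le88$ [NS2]. Those computations are neither used nor reproved here.

### What is new

The proof rests on the following criterion, which I have not found in the literature.

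**Proposition.** *If $L$ has a factor of degree $k$ over $\mathbb Q$, then every prime dividing $\binom nk$ divides $\binom{n+r}{r}$.*

For primes $p>k$ this is the criterion of Schur and Filaseta (see [ST, Lemma 4.2]). For primes dividing $n/\gcd(n,k)$ it is the criterion of Coleman, as used in [S, H1]. We prove it for all primes by a single argument.

Covering all primes is what shortens the rest of the proof. We no longer have to find a prime in a prescribed range, and can use the size of $\binom nk$ instead. This removes the prime number theorem from the first route and the greatest prime factor theorems from the second. We do not invoke the criteria of Dumas, Coleman or Filaseta, or the Newton index, and there is no machine computation.

Some ideas are borrowed. Lemma 1 is in substance Coleman's computation of slopes, here proved directly for every prime not dividing $A$. Bounding a binomial coefficient through its prime power divisors is a device of Erdős [E]. The use of Jordan's theorem follows Schur, Coleman and Hajir. The range of primes in Lemma 2 occurs in [JLS, Lemma 3.7], and we give a shorter proof without case distinctions.

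## 2. Standard facts

For a prime $p$, let $v$ be the $p$-adic valuation on $\overline{\mathbb Q}_p$, with $v(p)=1$. A *unit* is an element of valuation $0$. We use four textbook facts, the last two only for the Galois group.

**(K)** *Kummer's theorem* [K]. The valuation of $\binom{i+j}{i}$ is the number of carries in the base $p$ addition of $i$ and $j$. In particular, every prime power dividing $\binom nk$ is at most $n$.

**(V)** Conjugates over $\mathbb Q_p$ have equal valuation. So if $\theta\ne0$ has monic minimal polynomial $\varphi$ over $\mathbb Q_p$, then $(\deg\varphi)\,v(\theta)=v(\varphi(0))$, which is an integer.

**(B)** *Bertrand's postulate* [Ch]. For $n\ge8$ there is a prime $p$ with $n/2<p<n-2$.

**(J)** *Jordan's theorem* [W, Theorem 13.9]. A primitive subgroup of $S_n$ that contains a cycle of prime length $p<n-2$ contains $A_n$.

## 3. Proof of the Proposition

**Lemma 1.** *Let $p\nmid A$, and let $\theta\in\overline{\mathbb Q}_p$ be a root of $L$. Then $\theta^q/q!$ is a unit for some $q\in\{1,p,p^2,\dots\}$.*

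*Proof.* Put $w(j)=v(\theta^j/j!)$. By (K),

$$
w(i+j)=w(i)+w(j)-(\text{number of carries in adding $i$ and $j$}).\tag{2}
$$

Since $L(\theta)=0$ and $a_0$ is a unit, there is a least $q\ge1$ with $w(q)\le0$. It is a power of $p$. Otherwise it would be a carry-free sum of two smaller positive integers, and (2) would give $w(q)>0$.

Suppose that $w(q)<0$. If $j\ge 0$ is a multiple of $q$, then (2) gives

$$
w(j+q)<w(j),\qquad w(j+t)=w(j)+w(t)>w(j)\quad(0<t<q).
$$

So the minimum of $w$ on $\{0,\dots,n\}$ is attained only at $m=q\lfloor n/q\rfloor$.

There is no carry in adding $n$ and $r$, because $p\nmid A$. The digits of $n-m$ are the last digits of $n$, so there is no carry in adding $n-m$ and $r$ either. Hence $a_m$ is a unit. The term $a_m\theta^m/m!$ therefore has strictly smaller valuation than every other term of $L(\theta)$, which contradicts $L(\theta)=0$. Thus $w(q)=0$. ∎

*Proof of the Proposition.* Let $p\nmid A$. We claim that every monic factor $g\in\mathbb Q_p[x]$ of $L$, of degree $d$, satisfies

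$$
v(g(0))\le v(d!).\tag{3}
$$

Since $d_1!\,d_2!$ divides $(d_1+d_2)!$, we may assume that $g$ is irreducible. By (V) and Lemma 1, the integer $v(g(0))$ equals $d\,v(q!)/q$ for some $q=p^e$. Now $v(q!)=(q-1)/(p-1)$ is coprime to $q$, so $q\mid d$. Hence

$$
v(g(0))=v\bigl((q!)^{d/q}\bigr)\le v(d!),
$$

which proves (3).

The polynomial $n!\,L$ is monic with constant term $n!\,A$. Write $n!\,L=gh$ with $g,h$ monic of degrees $k$ and $n-k$. By (3),

$$
v(n!)=v(g(0))+v(h(0))\le v(k!)+v((n-k)!).
$$

That is, $p\nmid\binom nk$. ∎

## 4. Irreducibility

Suppose that $L$ has a factor over $\mathbb Q$ of degree $k$, with $1\le k\le n/2$. The Proposition bounds $k$ from both sides.

*Lower bound.* We have $n\mid kM$. Otherwise $v(n)>v(k)+v(M)$ for some prime $p$. This prime divides $\binom nk=\frac nk\binom{n-1}{k-1}$. It does not divide $A=\prod_{i=1}^r(1+n/i)$, since each $v(n/i)$ is positive. This contradicts the Proposition.

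*Upper bound.* Let $\omega$ be the number of distinct primes dividing $A$, so that $2^\omega\le A\le(n+1)^r$. By the Proposition and (K), the number $\binom nk$ is a product of at most $\omega$ prime powers, each at most $n$. Hence

$$
2^k\le (n/k)^k\le\binom nk\le n^\omega .
$$

Together these give

$$
\frac nM\le k\le\omega\log_2n\le r\,(\log_2(n+1))^2,\tag{4}
$$

contrary to the hypothesis of the Theorem. So $L$ is irreducible.

## 5. The Galois group

**Lemma 2.** *If $p$ is a prime with $p>r$ and $n/2<p\le n$, then $L$ has a root in $\overline{\mathbb Q}_p$ of valuation $1/p$.*

*Proof.* Choose $\pi$ with $\pi^p=p$. Since $n<p^2$, the coefficient of $x^j$ in $L(\pi x)$ has valuation $v(a_j)+\{j/p\}$, where the braces denote the fractional part.

As $p>r$, whether $p$ divides $a_j=(n-j+1)\cdots(n-j+r)/r!$ depends only on $j$ modulo $p$. Let $u$ be the least index with $p\nmid a_u$. Since $a_n=1$, we have $u\le n-p<p$. So the least valuation of a coefficient is $u/p$, and it is attained at both $j=u$ and $j=u+p$.

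Thus $\pi^{-u}L(\pi x)$ has integral coefficients, and its reduction modulo the maximal ideal has at least two terms. Factor it as $c\prod_i(\alpha_ix-\beta_i)$ with $\min(v(\alpha_i),v(\beta_i))=0$. By Gauss's lemma $c$ is a unit. The linear factors cannot all reduce to monomials, so for some $i$ both $\alpha_i$ and $\beta_i$ are units. Then $\pi\beta_i/\alpha_i$ is the required root. ∎

Now suppose that $L$ is irreducible and $n\ge\max(8,2r)$. Both conditions hold under the hypotheses of the Theorem. The Galois group $G$ of $L$ over $\mathbb Q$ is a transitive subgroup of $S_n$.

By (B), choose a prime $p$ with $n/2<p<n-2$. Then $p>r$. By Lemma 2 and (V), some root of $L$ has degree over $\mathbb Q_p$ divisible by $p$. So $p$ divides the order of the Galois group of $L$ over $\mathbb Q_p$, which is a subgroup of $G$. Hence $G$ has an element of order $p$. It is a $p$-cycle because $2p>n$.

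A nontrivial system of blocks for $G$ would have at most $n/2<p$ blocks, each with at most $n/2<p$ points. An element of order $p$ would then fix every block, and hence every point, which is absurd. So $G$ is primitive, and $G\supseteq A_n$ by (J). This completes the proof of the Theorem. ∎

## 6. Comparison of thresholds

This section is not needed for the Theorem. It shows that the shorter proof also recovers Hajir's explicit bound.

**Corollary.** *If $r\ge1$ and $n\ge25r^3M$, then $L$ is irreducible and its Galois group contains $A_n$.*

*Proof.* Put $N=25r^3M$. We have $r\le2^{r-1}$ and $M\le4^{r-1}$. The latter is immediate for $r\le4$, and for $r\ge5$ it follows from Hanson's elementary bound $M<3^r$ [Ha]. Hence $N+1<32^r$, and so

$$
rM(\log_2(N+1))^2<25r^3M=N.
$$

The function $x/(\log_2(x+1))^2$ increases for $x\ge7$. So the Theorem applies to every $n\ge N$. ∎

**Hajir's threshold.** Our argument covers all $n\ge B(r)$, for every $r\ge2$. By Section 5, only irreducibility needs checking.

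- For $r\ge4$ we have $B(r)>e^{r!}>32^r>25r^3M$.
- For $r=3$ we have $B(3)>1986$, and the Corollary covers $n\ge4050$. If $n<4050$, then $A\le4050^3$ is less than the product of the first eleven primes, so $\omega\le10$. If $L$ is reducible, (4) then gives $n\le6\cdot10\cdot12=720$.
- For $r=2$ we have $B(2)>48$. The relation $n\mid kM$ forces $k=n/2$. This is impossible for $n\ge8$, since (B), Lemma 2 and (V) give a root of degree greater than $n/2$.

**The threshold (1).** For every $r>60$, the number $25r^3M$ is smaller than the right side of (1). The assertion is that

$$
\log M+\log(25r^3)<r+1.2762\,r/\log r .
$$

For $61\le r\le10^4$, use $\log M<1.03883\,r$. The resulting margin exceeds $1$ at $r=61$ and increases on that range. For $r>10^4$, use $\log M<r+r/(2\log r)+1.43\sqrt r$. Both estimates come from [RS, Theorems 4, 12 and 13], and they are used only for this comparison.

## References

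[Ch] P. L. Chebyshev, *Mémoire sur les nombres premiers*, J. Math. Pures Appl. 17 (1852), 366–390.

[C] R. F. Coleman, *On the Galois groups of the exponential Taylor polynomials*, Enseign. Math. (2) 33 (1987), 183–189.

[E] P. Erdős, *A theorem of Sylvester and Schur*, J. London Math. Soc. 9 (1934), 282–288.

[F] M. Filaseta, *The irreducibility of all but finitely many Bessel polynomials*, Acta Math. 174 (1995), 383–397.

[H1] F. Hajir, *Algebraic properties of a family of generalized Laguerre polynomials*, Canad. J. Math. 61 (2009), 583–603. Numbering follows arXiv:math/0406307.

[H2] F. Hajir, *On the Galois group of generalized Laguerre polynomials*, J. Théor. Nombres Bordeaux 17 (2005), 517–525.

[Ha] D. Hanson, *On the product of the primes*, Canad. Math. Bull. 15 (1972), 33–37.

[JLS] A. Jindal, S. Laishram and R. Sarma, *Irreducibility and Galois groups of generalized Laguerre polynomials $L_n^{(-1-n-r)}(x)$*, J. Number Theory 183 (2018), 388–406. Statements and numbering follow arXiv:1901.01071.

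[K] E. E. Kummer, *Über die Ergänzungssätze zu den allgemeinen Reciprocitätsgesetzen*, J. Reine Angew. Math. 44 (1852), 93–146.

[NS1] S. G. Nair and T. N. Shorey, *Irreducibility of Laguerre polynomial $L_n^{(-1-n-r)}(x)$*, Indag. Math. 26 (2015), 615–625.

[NS2] S. G. Nair and T. N. Shorey, *Extension of irreducibility results on generalised Laguerre polynomials $L_n^{(-1-n-s)}(x)$*, arXiv:2203.00248.

[RS] J. B. Rosser and L. Schoenfeld, *Approximate formulas for some functions of prime numbers*, Illinois J. Math. 6 (1962), 64–94.

[S] E. A. Sell, *On a certain family of generalized Laguerre polynomials*, J. Number Theory 107 (2004), 266–281.

[SS] T. N. Shorey and S. B. Sinha, *Extension of Laguerre polynomials with negative arguments*, arXiv:2103.02353.

[ST] T. N. Shorey and R. Tijdeman, *Generalizations of some irreducibility results by Schur*, Acta Arith. 145 (2010), 341–371.

[W] H. Wielandt, *Finite Permutation Groups*, Academic Press, 1964.
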